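# Liouville transforms with measure coefficients: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weikard proved that an admissible Liouville transform carries a symmetric system $Ju'+qu=wf$ with measure coefficients into a system of the same kind. We give a one-page proof that uses only the product rule for functions of bounded variation. It proves both directions at once and shows that one of the three admissibility conditions is unnecessary. We also give short proofs of Weikard's resulting theorems on the Weyl–Titchmarsh function.

## 1. The theorem

### Setting

Let $J$ be a constant, invertible, skew-Hermitian $n\times n$ matrix. Let $q=q^*$ and $w\ge0$ be $n\times n$ matrices of local measures, that is, distributions of order $0$, on $(a,b)$.

For $F\in BV_{\rm loc}$, let $F^\pm$ be the one-sided limits and $dF$ the distributional derivative. Put
$$F^\#=\tfrac12(F^++F^-),\qquad \Delta_F=F^+-F^-.$$
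We call $F$ *balanced* if $F=F^\#$. For a measure $\mu$, put $\Delta_\mu(x)=\mu(\{x\})$. We study balanced solutions of
$$J\,du+qu=wf, \tag{1}$$
where $f$ is any function for which $wf$ is a local measure.

Following [W], a *Liouville transform* is given by

- an increasing bijection $\xi:(a,b)\to(\breve a,\breve b)$, and
- an $n\times n$ matrix function $S\in BV_{\rm loc}$ with $\det S$ locally bounded away from $0$ and $(S^\pm)^*JS^\pm=J$.

By Cramer's rule, $R=S^{-1}$ is also in $BV_{\rm loc}$. The transform is $\mathscr Lu=\breve u=(Ru)\circ\xi^{-1}$. It is called *admissible* in [W] if, at every point,

- **(A1)** $R=R^\#-\frac14\Delta_RJ^{-1}\Delta_q$,
- **(A2)** $\Delta_RJ^{-1}\Delta_w=0$,
- **(A3)** $R^\#$ is invertible.

We write $\xi_*$ for the push-forward of measures.

**Theorem 1.** *Let $\mathscr L$ satisfy (A1) and (A2), and put*
$$\breve q=\xi_*\big(S^*(J\,dS+qS^\#)\big),\qquad \breve w=\xi_*(S^*wS). \tag{2}$$

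*(a) These are local measures, $\breve q$ is Hermitian, and $\breve w\ge0$.*

*(b) A function $u$ is a balanced solution of (1) if and only if $\breve u$ is a balanced solution of $J\,d\breve u+\breve q\breve u=\breve w\breve f$.*

*(c) If (A3) also holds, then $\breve q=\xi_*\big(C^*(J\,dS+qS)\big)$, where $C^*=J(JS^\#)^{-1}$.*

### Previous results

For locally integrable coefficients and absolutely continuous $S$, this is the classical gauge transformation; see Kogan and Rofe-Beketov [KR, §1.3] and Lesch and Malamud [LM, §2]. The spectral theory of balanced solutions of (1) was developed by Ghatasheh and Weikard [GW] and by Redolfi and Weikard [RW1, RW2].

For measure coefficients and discontinuous $S$, the result is Weikard's [W, Theorem 3.3 and Corollary 3.4]. He assumes (A1)–(A3) and defines $\breve q$ by the formula in (c). This is the central theorem of [W], and his is the only proof I know.

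That proof multiplies the equation by the auxiliary matrix $C^*$, whose existence is condition (A3). It then treats continuity points and jumps separately. At a jump it needs two further arguments:

- a Cayley-type representation of $\Delta_{\breve q}$, to show that it is Hermitian;
- a proof that $C^*wS=S^*wS$, based on a lemma about pairs of symplectic matrices.

### What is new

We multiply by $S^*$, as in the classical case, and work with the expression
$$\ell u=J\,du+qu^\#$$
on *all* of $BV_{\rm loc}$. The key observation is that (A1) says exactly that $y\mapsto S^*\ell(Sy)$ again has leading coefficient $J$.

The weight $S^*wS$ then appears directly, so the second argument and its lemma disappear. The first argument becomes one expansion of a product, with no case distinction. The converse direction comes at no extra cost, and (A3) is not needed.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 recover the spectral theorems of [W] (Theorems 6.2, 6.4 and 7.1). They do so without the Green's function formula and the limit-point/limit-circle alternative used there. No result of [W] is used.

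## 2. Proof of Theorem 1

We use three elementary rules. For $F,G\in BV_{\rm loc}$, local measures $\mu,\nu$, and a locally bounded Borel function $K$,
$$d(FG)=dF\,G^\#+F^\#dG,\qquad (FG)^\#=F^\#G^\#+\tfrac14\Delta_F\Delta_G,\qquad \mu K\Delta_\nu=\Delta_\mu K\nu. \tag{3}$$
The first is the Lebesgue–Stieltjes product rule. The second follows from $F^\pm=F^\#\pm\frac12\Delta_F$. Both sides of the third equal $\sum_x\Delta_\mu(x)K(x)\Delta_\nu(x)\,\delta_x$.

The increasing homeomorphism $\xi$ only relabels points. It preserves one-sided limits, and
$$d(F\circ\xi^{-1})=\xi_*dF,\qquad \xi_*(\mu f)=(\xi_*\mu)(f\circ\xi^{-1}).$$
So we may take $\xi$ to be the identity.

The condition $(S^\pm)^*JS^\pm=J$ can be written as
$$(R^\pm)^*=JS^\pm J^{-1},\qquad (S^\pm)^*=JR^\pm J^{-1}. \tag{4}$$
By linearity, the same relations hold for the pairs $(R^\#,S^\#)$, $(\Delta_R,\Delta_S)$ and $(dR,dS)$. Taking adjoints therefore turns (A1) into the equivalent condition
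$$R^*J=JS^\#+\tfrac14\Delta_q\Delta_S. \tag{5}$$

**Step 1: the equation.** For every $y\in BV_{\rm loc}$, the rules (3) give
$$\ell(Sy)=\big(JS^\#+\tfrac14\Delta_q\Delta_S\big)\,dy+\big(J\,dS+qS^\#\big)\,y^\#.$$
Multiply by $S^*$ and use (5):
$$S^*\ell(Sy)=J\,dy+\breve q\,y^\#. \tag{6}$$
Also $S^*wf=\breve w\breve f$. Hence, for $u=Sy$, the equations $\ell u=wf$ and $J\,dy+\breve qy^\#=\breve w\breve f$ are equivalent.

**Step 2: balance.** Suppose these equations hold. Evaluating $\ell u=wf$ on singletons gives $\Delta_u=J^{-1}(\Delta_wf-\Delta_qu^\#)$. By (A1) and (A2),
$$y^\#=R^\#u^\#+\tfrac14\Delta_R\Delta_u=Ru^\#.$$
Since $y=Ru$ and $R$ is invertible, $y$ is balanced if and only if $u$ is. This proves (b).

**Step 3: symmetry.** Since $S$ is locally bounded, $\breve q$ and $\breve w$ are local measures. Clearly $\breve w\ge0$. Applying (3) to $SR=I$, we may define
$$h=dS\,R^\#J^{-1}=-S^\#dR\,J^{-1},\qquad D=\tfrac14\Delta_S\Delta_R=I-S^\#R^\#.$$
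By (4), $h^*=h$ and $D^*=JDJ^{-1}$. Now insert (A1) and multiply out, using the third rule in (3) for the last two terms:
$$\begin{aligned}
R^*\breve qR&=\big(J\,dS+qS^\#\big)\big(R^\#-\tfrac14\Delta_RJ^{-1}\Delta_q\big)\\
&=JhJ+(q-qD)-D^*q+\tfrac14\Delta_q\,h\,\Delta_q.
\end{aligned}$$
The right-hand side is Hermitian. This proves (a).

**Step 4: Weikard's formula.** Taking $y=R$ in (6) gives $S^*q=J\,dR+\breve qR^\#$. By (a) and (4), the adjoint of this identity is
$$J\,dS+qS=JS^\#J^{-1}\breve q.$$
Under (A3), $S^\#$ is invertible by (4), and multiplying by $C^*$ gives (c). ∎

Step 2 is the computation by which Weikard found (A1) and (A2), run here without assuming that $u$ is balanced.

**Example.** Dropping (A3) enlarges the class of transforms. On $\mathbb R$, take $n=1$, $J=i$, $q=2\delta_0$ and $w=dx$. Let $S(x)=i\operatorname{sgn}x$ for $x\neq0$, and $S(0)=1$. Then (A1) and (A2) hold, but $R^\#(0)=0$. Theorem 1 applies and gives $\breve q=-2\delta_0$.

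## 3. The Weyl–Titchmarsh function

### Background

Put $B_\pm(x,\lambda)=J\pm\frac12(\Delta_q(x)-\lambda\Delta_w(x))$. Let $\Lambda$ be the set of $\lambda$ for which some $B_\pm(x,\lambda)$ is singular. It is symmetric about $\mathbb R$.

We use the basic existence theorem [GW, Theorems 2.2 and 2.7, Remark 2.4]. For $\lambda\notin\Lambda$, initial value problems for $\ell u=\lambda wu$ have unique balanced solutions. With holomorphic initial data, these are holomorphic in $\lambda$ on open subsets of $\mathbb C\setminus\Lambda$. Initial values may be prescribed at $a$ if $q$ and $w$ are finite near $a$.

Let $\mathcal T_{\max}$ consist of the pairs $(u,f)$ that satisfy (1), with $u$ balanced and $u,f$ square integrable with respect to $w$. Let $\mathcal T_{\min}$ consist of those pairs in which $u$ has compact support. Their images in $L^2(w)\times L^2(w)$ are $T_{\max}$ and $T_{\min}$.

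If $u,v$ are balanced, $\ell u=wf$ and $\ell v=wf_1$, the product rule gives Lagrange's identity
$$d(v^*Ju)=v^*wf-f_1^*wu. \tag{7}$$
Write $[v,u](a)$ and $[v,u](b)$ for the limits of $(v^*Ju)^\pm$ at the endpoints. By (7), each limit exists when the four functions are square integrable near that endpoint.

**Corollary 2.** *Assume (A1) and (A2). Then $\mathscr L:L^2(w)\to L^2(\breve w)$ is unitary. It maps $\mathcal T_{\max}$ and $\mathcal T_{\min}$ onto their counterparts for $(\breve q,\breve w)$, and it preserves the brackets $[v,u]$. Moreover, $\breve\Lambda=\Lambda$.*

*Proof.* Again take $\xi$ to be the identity. We have $\breve v^*\breve w\breve u=v^*wu$ and $(\breve v^*J\breve u)^\pm=(v^*Ju)^\pm$. Together with Theorem 1(b), this gives all claims but the last.

For the last claim, note that Steps 1 and 2 apply to each singleton $\{x\}$ separately. With $f=\lambda u$, they say that $u$ is balanced at $x$ and satisfies $B_+u^+=B_-u^-$ there if and only if the same holds for $\breve u$ and $\breve B_\pm$. Take $u$, or $\breve u$, to be a balanced step function vanishing on one side of $x$. This gives $\ker B_\pm=S^\pm\ker\breve B_\pm$. ∎

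### The definition of $\mathbb M$

From now on assume, as in [W], that $\Lambda$ is a closed set of isolated points disjoint from $\mathbb R$. Let $T$ be a self-adjoint extension of $T_{\min}$. By [RW1, Theorem 4.4], it is the restriction of $T_{\max}$ by a condition
$$[g,u](a)=[g,u](b),$$
where the columns of $g$, if there are any, lie in $\operatorname{dom}\mathcal T_{\max}$. We write $\operatorname{dom}T$ for the set of $u\in\operatorname{dom}\mathcal T_{\max}$ that satisfy this condition.

Let $U_\lambda=U(\cdot,\lambda)$ be a balanced fundamental matrix for $\ell u=\lambda wu$, holomorphic on $\mathbb C\setminus\Lambda$, with
$$(U_{\bar\lambda}^*JU_\lambda)^\pm=J. \tag{8}$$
We call such a $U$ *normalized*. Fix $\lambda\notin\mathbb R\cup\Lambda$ and define the following.

- $P_-$ and $P_+$ are the orthogonal projections onto the spaces of $\eta\in\mathbb C^n$ for which $U_\lambda\eta$ is square integrable near $a$ and near $b$, respectively.
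- $E_-=-[g,U_\lambda P_-](a)$ and $E_+=[g,U_\lambda P_+](b)$.
- $N_\lambda=\{\eta:wU_\lambda\eta=0\}$, and $\mathbb P_\lambda$ is the orthogonal projection onto $N_\lambda^\perp$.

The Weyl–Titchmarsh function of [RW2] and [W, §5] is
$$\mathbb M(\lambda)=\mathbb P_\lambda\mathbb F^\dagger\mathbb HJ^{-1}\mathbb P_{\bar\lambda},\qquad
\mathbb F=\begin{pmatrix}I-P_-\\ I-P_+\\ E_++E_-\\ I-\mathbb P_\lambda\end{pmatrix},\quad
\mathbb H=\frac12\begin{pmatrix}I-P_-\\ P_+-I\\ E_--E_+\\ 0\end{pmatrix}, \tag{9}$$
where $\mathbb F^\dagger$ is a left inverse of $\mathbb F$. In [W] the single projection $\mathbb P=\mathbb P_0$ is used throughout. The remark after Theorem 4 shows that the two definitions agree whenever the construction in [W] applies.

The next lemma unpacks (9). Call a pair $(\phi,\psi)$ of balanced solutions of $\ell u=\lambda wu$ *matched* if $\phi$ is square integrable near $a$, $\psi$ is square integrable near $b$, and $[g,\phi](a)=[g,\psi](b)$. By (7), adding $U_\lambda\eta$ with $\eta\in N_\lambda$ to both members preserves this property.

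**Lemma 3.** *The matrix $\mathbb F$ is injective. For $z\perp N_{\bar\lambda}$, the vector $\mathbb M(\lambda)z$ is the unique $p\perp N_\lambda$ for which*
$$\big(U_\lambda(p-\tfrac12J^{-1}z),\ U_\lambda(p+\tfrac12J^{-1}z)\big)$$
*is matched. Some $u\in\operatorname{dom}T$ equals the first member near $a$ and the second near $b$.*

*Proof.* Read row by row, the equation $\mathbb Fp=\mathbb HJ^{-1}z$ is exactly the stated condition on $p$. If $\mathbb Fp=0$, then $(U_\lambda p,\lambda U_\lambda p)\in T$. Since $T$ has no nonreal eigenvalues, $p\in N_\lambda$, and so $p=0$.

It remains to find a solution $p$. Consider the vectors $\int U_{\bar\lambda}^*wf$, with $f$ square integrable and compactly supported. They form a subspace whose orthogonal complement is $N_{\bar\lambda}$, as one sees by testing with $f=\chi_{[s,t]}U_{\bar\lambda}\eta$. (This argument is standard; compare [LM, §2].) So $z=\int U_{\bar\lambda}^*wf$ for some such $f$.

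Since $T-\lambda$ is onto, there is $u\in\operatorname{dom}T$ with $\ell u=w(\lambda u+f)$. It equals some $U_\lambda\alpha$ near $a$ and some $U_\lambda\beta$ near $b$. By (7) and (8), $J(\beta-\alpha)=z$. After subtracting from $u$ a suitable $U_\lambda\eta$ with $\eta\in N_\lambda$, the vector $p=\frac12(\alpha+\beta)$ is orthogonal to $N_\lambda$. It is the required solution. ∎

In particular, $\mathbb M$ depends only on $T$ and $U$, and not on the choice of $g$ or $\mathbb F^\dagger$.

### The transformation law

**Theorem 4** (cf. [W, Theorems 6.2 and 6.4]). *Let $\mathscr L$ satisfy (A1) and (A2), and put $\breve T=\mathscr LT\mathscr L^{-1}$. Let $\mathbb M$ and $\breve{\mathbb M}$ be the Weyl–Titchmarsh functions of $T$ and $\breve T$ for normalized fundamental matrices $U$ and $\breve U$. Define $A(\lambda)$ by $\breve U_\lambda=(\mathscr LU_\lambda)A(\lambda)$. Then*
$$\mathbb M(\lambda)=\mathbb P_\lambda A(\lambda)\,\breve{\mathbb M}(\lambda)\,A(\bar\lambda)^*\mathbb P_{\bar\lambda}. \tag{10}$$
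*If $\breve U=\mathscr LU$, then $\breve{\mathbb M}=\mathbb M$.*

*Proof.* By Corollary 2, $\breve T$ is self-adjoint and is given by the boundary condition with $\breve g=\mathscr Lg$. If $\breve U=\mathscr LU$, the same corollary shows that $P_\pm$, $E_\pm$ and $\mathbb P_\lambda$ are unchanged. Hence $\breve{\mathbb M}=\mathbb M$ by (9).

In general, then, $\breve{\mathbb M}$ is the Weyl–Titchmarsh function of $T$ itself for the fundamental matrix $U_\lambda A(\lambda)$. By (8), $A(\bar\lambda)^*JA(\lambda)=J$, or equivalently
$$A(\lambda)J^{-1}A(\bar\lambda)^*=J^{-1}.$$

Let $z\perp N_{\bar\lambda}$. Then $\breve z=A(\bar\lambda)^*z$ is orthogonal to $\breve N_{\bar\lambda}=A(\bar\lambda)^{-1}N_{\bar\lambda}$. Put $\breve p=\breve{\mathbb M}(\lambda)\breve z$. By Lemma 3, the two solutions
$$U_\lambda A(\lambda)\big(\breve p\mp\tfrac12J^{-1}\breve z\big)=U_\lambda\big(A(\lambda)\breve p\mp\tfrac12J^{-1}z\big)$$
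are matched. By Lemma 3 again, $\mathbb M(\lambda)z=\mathbb P_\lambda A(\lambda)\breve p$. This is (10) on $N_{\bar\lambda}^\perp$, and both sides of (10) vanish on $N_{\bar\lambda}$. ∎

**Remark.** The construction in [W, §5] uses that every vector $\int U_{\bar\lambda}^*wf$ lies in $\operatorname{ran}\mathbb P_0$. These vectors fill $N_{\bar\lambda}^\perp$. Also, $\dim N_\lambda$ is constant, because a solution with $wu=0$ is a solution for every $\lambda$. So that construction presupposes $\mathbb P_\lambda=\mathbb P_0$, and in that case (9) and (10) are exactly the formulas of [W].

For an arbitrary normalized $U$, the projection must be allowed to vary. On $(0,1)$, take
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad q=0,\quad w=\begin{pmatrix}1&0\\0&0\end{pmatrix}dx,\quad U(\tfrac12,\lambda)=\begin{pmatrix}1+\lambda^2&\lambda\\ \lambda&1\end{pmatrix}.$$
Then $N_0=\mathbb Ce_2$ and $N_i=\mathbb Ce_1$. With $\mathbb P_0$ in place of $\mathbb P_i$, the matrix $\mathbb F$ would annihilate $e_1$ and have no left inverse.

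## 4. A quasi-regular endpoint

Keep the assumptions of Section 3, and let $n=2$ and $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.

**Theorem 5** ([W, Theorem 7.1]). *Assume the following.*

- *The only balanced solution of $\ell u=0$ with $wu=0$ is $u=0$.*
- *The endpoint $a$ is quasi-regular, so all balanced solutions of $\ell u=\lambda wu$ are square integrable near $a$.*
- *$\Delta_qJ^{-1}\Delta_w=0$ on some interval $(a,c)$.*
- *$T$ has separated boundary conditions.*

*Then there are a normalized $U$ and a scalar Nevanlinna function $m$ such that*
$$\mathbb M(\lambda)=\begin{pmatrix}0&1/2\\1/2&m(\lambda)\end{pmatrix}.$$

*Proof.* As in [W], we regularize $a$ by a solution matrix. Let $S$ be the balanced solution of $\ell S=0$ on $(a,c)$ that equals $I$ at some point where $\Delta_q=0$. By (7), $(S^\pm)^*JS^\pm=J$. The jump relation $J\Delta_S=-\Delta_qS$ gives $S^*\Delta_q=\Delta_S^*J$. So, by (3),
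$$S^*\big(JS+\tfrac14\Delta_q\Delta_S\big)=(S^*JS)^\#=J.$$
Thus $S$ has a locally bounded inverse and satisfies (5), which is (A1). Condition (A2) holds because $\Delta_R=J^{-1}\Delta_S^*J=J^{-1}S^*\Delta_q$. Apply Theorem 1 with $\xi$ the identity. It gives $\breve q=0$, and $\breve w=S^*wS$ is finite near $a$.

For $u,v\in\operatorname{dom}\mathcal T_{\max}$, the limit $\breve u(a)=J^{-1}[S,u](a)$ exists, and $[v,u](a)=\breve v(a)^*J\breve u(a)$.

The separated condition at $a$ is a nontrivial condition $[g_1,u](a)=0$ with $[g_1,g_1](a)=0$. Hence $\breve g_1(a)$ is a nonzero multiple of a real vector. After multiplying $S$ on the right by a constant rotation, we may assume it is a multiple of $e_2$. Since $T$ is symmetric, all $u,v\in\operatorname{dom}T$ then satisfy
$$\breve u(a)\in\mathbb Ce_2,\qquad [v,u](b)=[v,u](a)=0. \tag{11}$$

Solve the transformed equation with $\breve U_\lambda(a)=I$, and continue $U_\lambda=S\breve U_\lambda$ to $(a,b)$. This $U$ is normalized. Put $G=\mathbb M+\frac12J^{-1}$ and $\Psi_\lambda=U_\lambda G(\lambda)$.

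Here $N_\lambda=\{0\}$. So by Lemma 3, for each $z\in\mathbb C^2$ some element of $\operatorname{dom}T$ equals $U_\lambda(G-J^{-1})z$ near $a$ and $\Psi_\lambda z$ near $b$. By (11), the first row of $G-J^{-1}$ vanishes, and $[\Psi_\mu,\Psi_\lambda](b)=0$. In particular,
$$G=\begin{pmatrix}0&1\\k&m\end{pmatrix}$$
for some scalar functions $k$ and $m$. The columns of $\Psi_\lambda$ are square integrable, and (7) gives
$$(\lambda-\bar\mu)\int\Psi_\mu^*w\Psi_\lambda=-G(\mu)^*JG(\lambda)=\begin{pmatrix}0&-\overline{k(\mu)}\\ k(\lambda)&m(\lambda)-\overline{m(\mu)}\end{pmatrix}.$$

Taking $\mu=\bar\lambda$ gives $k=0$, which is the asserted form of $\mathbb M$. It also gives $m(\bar\lambda)=\overline{m(\lambda)}$.

The lower right entry shows that the kernel $(m(\lambda)-\overline{m(\mu)})/(\lambda-\bar\mu)$ is positive semidefinite. By the classical Nevanlinna–Pick theorem, a function with this property on any subset of the upper half-plane extends to a holomorphic function with nonnegative imaginary part on the whole half-plane. So $m$ is a Nevanlinna function. ∎
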